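\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
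\newcommand{\bD}{\mathbf{D}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\tO}{\widetilde{\Omega}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\clos}{clos}

\begin{document}

\title[Parabolic systems: correctors of all orders]{Homogenization of periodic parabolic systems:\\ sharp operator estimates with correctors of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solution operator of a second order parabolic system in $\R^d$ whose coefficients are periodic in $\bx/\e$ and $s/\e^2$. Singular lower order terms are allowed, and neither self-adjointness nor positivity is assumed. For every $N$, the effective solution operator and $N-1$ correctors give an approximation in the $L_2$-operator norm with error $(CN\e^2/s)^{N/2}e^{-\omega s}$. Here $\omega$ is any number below the spectral edge of the effective problem. A suitable choice of $N$ makes the error exponentially small in $s/\e^2$. The remainder has Gaussian off-diagonal decay. Lower bounds show that the dependence on $\e$, $s$, and $N$ and the range of $\omega$ are sharp.
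\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns operator error estimates in homogenization of periodic differential operators (DO's). Its starting point is the work \cite{M2} of Yu.~M.~Meshkova, where the solution operator of a parabolic system was approximated with error $O(\e^2)$. We continue that approximation to all orders, for a larger class of systems, and determine how the error depends on the order and on time.

\subsection{Problem setting}
Let $\Gamma\subset\R^d$ be a lattice. For a function $\varphi(\bx,t)$ that is $\Gamma$-periodic in $\bx$ and $1$-periodic in $t$, write $\varphi^\e=\varphi(\bx/\e,s/\e^2)$. Consider the Cauchy problem
\begin{equation}\label{cauchy}
G^\e\partial_su_\e=-\cB_\e(s)u_\e,\quad s>s';\qquad G^\e u_\e|_{s=s'}=\phi\in L_2(\R^d;\C^n),
\end{equation}
where
\begin{equation}\label{Beps}
\cB_\e(s)=b(\bD)^*g^\e b(\bD)+\sum_{j=1}^d\bigl(a_j^\e D_j+D_j\widetilde a_j^\e\bigr)+\mathcal Q^\e .
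\end{equation}
The matrix $G(\bx)$ and the real part of $g(\bx,t)$ are positive definite, and both matrices are bounded. The lower order coefficients need only generate bounded forms on the space $H^1$ of the cell; the potential $\mathcal Q$ may be a measure. Precise assumptions are in \S\ref{sDO}. Put
\[
u_\e(\cdot,s)=\cU_\e(s,s')\phi,\qquad \sigma=s-s'.
\]

In \cite{M2} the operator \eqref{Beps} is self-adjoint, positive definite, and independent of time. The main result there (Theorem~10.2) reads
\begin{equation}\label{old}
\|\cU_\e-\cK_0-\e\cK_{1,\e}\|_{L_2\to L_2}\leqslant C\e^2\sigma^{-1}e^{-\check c_*\sigma/2},\qquad\sigma\geqslant\e^2.
\end{equation}
Here $\cK_0$ is the solution operator of the effective problem, $\cK_{1,\e}$ is the corrector, and $\check c_*>0$ is a lower bound for the spectra of both problems. With a smoothing operator in the corrector, the estimate extends to $\sigma\geqslant0$.

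\subsection{Main results}
We construct correctors $\cK_{j,\e}$ of all orders from recursive cell problems. Put $\cK_{0,\e}=\cK_0$ and
\[
\cR_{N,\e}=\cU_\e-\sum_{j=0}^{N-1}\e^j\cK_{j,\e}.
\]
Let $\omega_0$ be the infimum of the real parts of the spectrum of the effective problem. \emph{The main result} (Theorem~\ref{main}) states that, for any $\omega<\omega_0$ and $\e\leqslant\e_0(\omega)$,
\begin{equation}\label{new}
\|\cR_{N,\e}\|_{L_2\to L_2}\leqslant\Bigl(\frac{CN\e^2}{\sigma}\Bigr)^{N/2}e^{-\omega\sigma},\qquad N\geqslant1,\quad\sigma\geqslant\e^2,
\end{equation}
with $C$ independent of $N$, $\e$, and $\sigma$. Estimate \eqref{old} corresponds to $N=2$, $\omega=\check c_*/2$; see Subsection~\ref{ssComp}. For $N\sim\sigma/\e^2$ the error is $O(e^{-c\sigma/\e^2-\omega\sigma})$. We also prove a Gaussian off-diagonal version of \eqref{new}, and versions for gradients and kernels.

If $n=1$, or if $\cB_\e$ is self-adjoint and independent of time, we also treat the endpoint of the range of $\omega$:
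\begin{equation}\label{newend}
\|\cR_{N,\e}\|_{L_2\to L_2}\leqslant(C\e)^N\Bigl(\sqrt{N/\sigma}+\sigma/N\Bigr)^Ne^{-(\omega_0-C\e)\sigma}.
\end{equation}

These estimates are sharp already in the class of \cite{M2}. For a scalar operator $-\operatorname{div}g^\e\nabla$ outside an explicit exceptional class, and in particular for every non-constant $g$ when $d=1$ and $G=1$, we prove that
\[
\|\cR_{N,\e}\|_{L_2\to L_2}\geqslant(cN\e^2/\sigma)^{N/2},\qquad1\leqslant N\leqslant c_0\sigma/\e^2 .
\]
A second example shows that \eqref{new} can fail for $\omega=\omega_0$, and that both the term $\sigma/N$ and the shift $C\e$ in \eqref{newend} are needed. We do not determine the best values of $c$ and $C$, and we prove no lower bound for $N>c_0\sigma/\e^2$.

\subsection{Survey on operator error estimates}
The operator-theoretic approach to homogenization is due to M.~Sh.~Birman and T.~A.~Suslina \cite{BSu}. For parabolic problems without lower order terms, the error $O(\e)$ was obtained by Suslina \cite{Su04} and by V.~V.~Zhikov and S.~E.~Pastukhova \cite{ZhP1}. For self-adjoint systems of this kind, E.~S.~Vasilevskaya \cite{V} reached $O(\e^2)$, and Vasilevskaya and Suslina \cite{VSu} reached $O(\e^3)$. With lower order terms, the orders $\e$ and $\e^2$ and the first order energy estimate are due to Meshkova \cite{M1,M2}.

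For the \emph{scalar} diffusion equation, expansions of any fixed order are known. J.~H.~Ortega and E.~Zuazua \cite{OZ} obtained them for individual solutions at large time. Zhikov and Pastukhova \cite{ZhP2} obtained them for the fundamental solution and for the operator exponential in $L_p$-operator norms. In that case our contribution is the sharp dependence on $N$ and the Gaussian remainder. For systems with time-periodic coefficients, J.~Geng and Z.~Shen \cite{GS} found the leading terms of the fundamental solution and of its gradients, with Gaussian remainders.

For elliptic problems, higher order results restrict the data. Y.-S.~Lim and J.~\v Zubrini\'c \cite{LZ} reach any order for the elasticity system with specially prepared right-hand sides. V.~Kamotski, K.~Matthies, and V.~P.~Smyshlyaev \cite{KMS} obtain exponential accuracy by optimal truncation for Gevrey data. In \eqref{new} the data are arbitrary elements of $L_2$.

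\subsection{The method of investigation}
After scaling and the Gelfand transformation we have a family of parabolic problems on the cell, depending on the quasimomentum $\bk$ and on $\e$. Following \cite{Su10}, we regard $(\bk,\e)$ as one small parameter. We do not follow individual eigenvalues, which are in general not analytic in this parameter; in this respect our approach resembles \cite{LZ}. Instead we construct an $n$-dimensional space of Floquet solutions (cf.\ \cite{Ku}) that depends holomorphically on $(\bk,\e)$. Its Taylor coefficients solve a recursion of the classical type \cite{BaPa}. An energy estimate shows that the complementary solutions decay exponentially, and Cauchy's inequalities then bound all correctors at once.

Gaussian factors come from shifting $\bk$ into $\C^d$. This is the Floquet form of the method of E.~B.~Davies \cite{Da}; holomorphic fibre semigroups for complex coefficients appear in \cite{BJR}.

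\subsection{The structure of the paper}
Chapter~1 (\S\S\ref{sThr}--\ref{sCorr}) contains the abstract scheme. Chapter~2 (\S\S\ref{sDO}--\ref{sWhole}) applies it to periodic DO's. In Chapter~3 we derive the main results (\S\ref{sMain}) and prove their sharpness (\S\ref{sEx}).

\subsection{Notation}
We write $\bD=-i\nabla$ and $\bp\cdot\bx=\sum p_jx_j$. For a complex vector $z$, the componentwise conjugate is $z^*$. A bar denotes the mean value over the cell. The letters $c$, $C$ denote positive constants that may change from line to line. They depend on the constants in the standing assumptions and on $\omega_0-\omega$, but never on $N$, $\e$, or the time variables.

\section*{Chapter 1. Abstract scheme}

\section{The threshold part of the solution operator}\label{sThr}

\subsection{The operator family}
Let $\fV\subset\fH\subset\fV^*$ be separable Hilbert spaces with dense continuous embeddings. The symbol $(\cdot,\cdot)$ denotes the scalar product in $\fH$ and the pairing of $\fV^*$ with $\fV$. Norms without a subscript refer to $\fH$. Let $G$ be a bounded positive definite operator in $\fH$. Let $\fN\subset\fV$ be a subspace of finite dimension $n$, with embedding $\iota\colon\fN\to\fV$. Put $P=\iota^*\colon\fV^*\to\fN$ and $G_\fN=PG\iota$. On $\fH$, the operator $P$ is the orthogonal projection onto $\fN$. Since $G_\fN Pu=PGu-PG(u-Pu)$, we have
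\begin{equation}\label{poinc}
\|u\|_\fV\leqslant C\bigl(\|u-Pu\|_\fV+\|PGu\|\bigr),\qquad u\in\fV.
\end{equation}

For $z\in\C^{d+1}$ and $t\in\R$, consider operators
\[
B(z,t)=B_0(t)+B_1(z,t)+B_2(z,t)\colon\fV\to\fV^*
\]
that are weakly measurable and $1$-periodic in $t$. Here $B_j$ is a homogeneous polynomial of degree $j$ in $z$, with $\|B_j\|_{\fV\to\fV^*}\leqslant C|z|^j$.

\begin{condition}\label{condA}
We have $B_0\iota=0$, $PB_0=0$, $PB_1\iota=0$, and
\[
\re(B_0u,u)\geqslant c\|u-Pu\|_\fV^2,\qquad u\in\fV.
\]
\end{condition}

We use the theorem of J.-L.~Lions \cite[Chapter~XVIII]{DL}. If a bounded measurable family $B(t)$ satisfies $\re(Bu,u)\geqslant c\|u\|_\fV^2-C\|u\|^2$, then the problem $G\partial_tu+Bu=h$, $Gu(t')=\phi$ is well posed for $h\in L_{2,\rm loc}(\fV^*)$ and $\phi\in\fH$. The solution class is $u\in L_{2,\rm loc}(\fV)$, $\partial_tGu\in L_{2,\rm loc}(\fV^*)$. Functions of this class are continuous with values in $\fH$, and $(Gu,v)$ may be differentiated by the product rule.

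By \eqref{poinc}, this applies to $B(z,t)$ for small $|z|$. Let $U(z;t,t')\phi=u(t)$, where
\begin{equation}\label{fibeq}
G\partial_tu+B(z,t)u=0,\quad t>t';\qquad Gu(t')=\phi.
\end{equation}

\subsection{The cell problem}
Let $\fW$ be the space of $1$-periodic functions in the above solution class, and let $\fW_0=\{u\in\fW:\int_0^1PGu\,dt=0\}$.

Suppose that $h\in L_{2,\rm loc}(\fV^*)$ is $1$-periodic and $\int_0^1Ph\,dt=0$. Then the equation $G\partial_tu+B_0u=h$ has a unique solution $u=\mathcal Th\in\fW_0$, and $\mathcal T$ is bounded. Indeed, write $u=u_1+u_2$ with $u_1\in\fN$ and $PGu_2=0$. The equation splits into $G_\fN\partial_tu_1=Ph$ and an equation for $u_2$ on $\{v\in\fV:PGv=0\}$. The latter is coercive by \eqref{poinc}, so its period map is a strict contraction in the norm $(Gu,u)^{1/2}$.

We look for linear maps $\Phi(z)\colon\fN\to\fW$ and $L(z)\colon\fN\to\fN$ such that
\begin{equation}\label{cell}
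G\partial_t\Phi+B(z,t)\Phi=G\Phi L,\qquad\int_0^1PG\Phi\,dt=G_\fN .
\end{equation}
Put $B'=B_1+B_2$. For a linear map $Y\colon\fN\to\fW_0$, define
\[
L[Y]=G_\fN^{-1}\int_0^1PB'(\iota+Y)\,dt,\qquad
\mathcal M(Y)=\mathcal T\bigl(G(\iota+Y)L[Y]-B'(\iota+Y)\bigr).
\]
The choice of $L[Y]$ ensures that $\mathcal T$ is applicable. On the unit ball, both the norm and the Lipschitz constant of $\mathcal M$ are at most $C|z|$. For small $|z|$ there is therefore a unique fixed point $Y(z)$ in this ball. It is holomorphic in $z$, being a uniform limit of polynomial iterates. Then $\Phi=\iota+Y$ and $L=L[Y]$ solve \eqref{cell}.

Expand $\Phi=\sum\Phi_j$ and $L=\sum L_j$ into homogeneous polynomials in $z$. We have $\Phi_0=\iota$ and, since $PB_1\iota=0$, also $L_0=L_1=0$. With $\Phi_{-1}=0$, the remaining terms are found from
\begin{equation}\label{rec}
\begin{gathered}
G_\fN L_j=\int_0^1P(B_1\Phi_{j-1}+B_2\Phi_{j-2})\,dt,\\
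\Phi_j=\mathcal T\Bigl(\sum_{l=2}^jG\Phi_{j-l}L_l-B_1\Phi_{j-1}-B_2\Phi_{j-2}\Bigr).
\end{gathered}
\end{equation}
By \eqref{cell}, $\Phi(z,t)e^{-tL(z)}v$ solves the equation in \eqref{fibeq} for every $v\in\fN$.

\subsection{The adjoint cell problem}
The family $B^+(z,t)=B(z^*,t)^*$ also satisfies Condition~\ref{condA}. Reversing time, we obtain holomorphic $\Phi^+$ and $L^+$ such that
\[
-G\partial_t\Phi^++B^+\Phi^+=G\Phi^+L^+,\qquad\int_0^1PG\Phi^+dt=G_\fN .
\]
Put $\Psi(z,t)=\Phi^+(z^*,t)^*\colon\fH\to\fN$ and $L'(z)=L^+(z^*)^*$. Both are holomorphic in $z$, and $\|\Psi-P\|\leqslant C|z|$. By the product rule, every solution of \eqref{fibeq} satisfies
\begin{equation}\label{cons}
\partial_t(\Psi Gu)=-L'\Psi Gu .
\end{equation}
Taking $u=\Phi e^{-tL}v$, we see that the periodic function $J=\Psi G\Phi$ satisfies $\partial_tJ=JL-L'J$. If $\|L\|+\|L'\|<2\pi$, this forces all Fourier coefficients of $J$ with nonzero index to vanish. Thus $J=J(z)$ is independent of $t$, and $JL=L'J$. Averaging over $t$ and using the two normalizations, we get $J=G_\fN+O(|z|^2)$.

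Put $\Theta=J^{-1}\Psi=\sum\Theta_j$, where $\Theta_j$ is homogeneous of degree $j$. Then
\begin{equation}\label{theta}
\Theta G\Phi=I_\fN,\qquad\Theta(z,t)\,G\,U(z;t,t')=e^{-(t-t')L(z)}\Theta(z,t').
\end{equation}

\subsection{Separation of the threshold part}
Put $T=t-t'$ and
\[
F(z;t,t')=\Phi(z,t)e^{-TL(z)}\Theta(z,t').
\]
The function $v=(U-F)\phi$ solves the equation in \eqref{fibeq}, and $\Psi Gv=0$ for all $t\geqslant t'$ by \eqref{theta}.

If $\Psi Gv=0$, then $\|PGv\|\leqslant C|z|\|v\|$. For small $|z|$, \eqref{poinc} then gives $\|v\|_\fV\leqslant C\|v-Pv\|_\fV$. Hence, for some $\delta>0$,
\begin{equation}\label{gap}
\re(B(z,t)v,v)\geqslant(c-C|z|)\|v\|_\fV^2\geqslant\delta(Gv,v)\qquad\text{if }\Psi(z,t)Gv=0 .
\end{equation}
So $\partial_t(Gv,v)\leqslant-2\delta(Gv,v)$, and we have proved the following.

\begin{theorem}\label{thr}
There are $r_1,\delta>0$ such that $\Phi$, $\Theta$, and $L$ are holomorphic and bounded for $|z|<r_1$, uniformly in $t$. For such $z$ we have $\|L(z)-L_2(z)\|\leqslant C|z|^3$ and
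\begin{equation}\label{UF}
\|U(z;t,t')-F(z;t,t')\|\leqslant Ce^{-\delta T},\qquad T\geqslant0 .
\end{equation}
\end{theorem}

\section{Approximation with correctors of all orders}\label{sCorr}

\subsection{The correctors}
For $z\in\C^{d+1}$ and $|\zeta z|<r_1$, expand in the auxiliary variable $\zeta\in\C$:
\begin{equation}\label{gen}
\Phi(\zeta z,t)\exp\bigl(-T\zeta^{-2}L(\zeta z)\bigr)\Theta(\zeta z,t')=\sum_{j\geqslant0}\zeta^jF_j(z).
\end{equation}
For $\zeta=1$ the left-hand side is $F(z;t,t')$. By Duhamel's formula,
\begin{equation}\label{Fj}
F_j(z)=\sum_{j_1+j_2+j_3=j}\Phi_{j_1}(z,t)E_{j_2}(z;T)\Theta_{j_3}(z,t'),
\end{equation}
where $E_0(z;T)=e^{-TL_2(z)}$ and
\[
E_j(z;T)=-\sum_{l=1}^j\int_0^TE_0(z;T-\tau)L_{l+2}(z)E_{j-l}(z;\tau)\,d\tau,\qquad j\geqslant1.
\]
Thus $F_j$ is entire in $z$, and $E_j(\e z;\sigma/\e^2)=\e^jE_j(z;\sigma)$ for $\e>0$.

\subsection{The effective exponential}
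In the rest of this section $z=(\bk+i\bet,\e)$, where $\bk,\bet\in\R^d$ and $\e>0$. We put $\sigma=\e^2T$ and assume the following.

\begin{condition}\label{condB}
$\re(G_\fN L_2(\bk,0)v,v)\geqslant c|\bk|^2\|v\|^2$ for $\bk\in\R^d$ and $v\in\fN$.
\end{condition}

Since $\|L_2(\bk,\e)-L_2(\bk,0)\|\leqslant C\e(|\bk|+\e)$, every eigenvalue $\ell$ of $L_2(\bk,\e)$ satisfies $\re\ell\geqslant c|\bk|^2-C\e^2$. In particular, the number
\[
\omega_0=\inf\{\re\ell:\ \ell\in\operatorname{spec}L_2(\bxi,1),\ \bxi\in\R^d\}
\]
is finite. Fix $\omega<\omega_0$ and introduce the weights
\[
w(z)=e^{-\omega\sigma-c_1T|z|^2+C_1T|\bet|^2},\qquad w_*(z)=e^{c_1T|z|^2/2}\,w(z).
\]

\begin{lemma}\label{expl}
There are $\gamma,c_1,C_1>0$ such that $\|e^{-T(L_2(z)+X)}\|\leqslant Cw(z)$ for all $T\geqslant0$ and all operators $X$ in $\fN$ with $\|X\|\leqslant\gamma|z|^2$.
\end{lemma}

\begin{proof}
Let $z_0=(\bk,\e)$. The eigenvalues of $L_2(z_0)$ satisfy both $\re\ell\geqslant\omega_0\e^2$ and $\re\ell\geqslant c|\bk|^2-C\e^2$. A convex combination gives $\re\ell\geqslant\omega\e^2+4c_1|z_0|^2$ for some $c_1>0$. Since $\|L_2(z_0)\|\leqslant C|z_0|^2$, reduction to triangular form yields
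\[
\|e^{-TL_2(z_0)}\|\leqslant C(1+T|z_0|^2)^{n-1}e^{-\omega\sigma-4c_1T|z_0|^2}\leqslant Me^{-\omega\sigma-3c_1T|z_0|^2}.
\]
By Duhamel's formula and Gronwall's inequality, adding an operator $X'$ to $L_2(z_0)$ multiplies this bound by at most $e^{MT\|X'\|}$. Take $\gamma=c_1/M$ and $X'=L_2(z)-L_2(z_0)+X$. Then
\[
\|X'\|\leqslant C|\bet||z|+\gamma|z|^2\leqslant2\gamma|z|^2+C|\bet|^2 .
\]
It remains to note that $|z_0|^2=|z|^2-|\bet|^2$.
\end{proof}

We are free to decrease $c_1$ and to increase $C_1$.

\subsection{Estimates for the remainder}
Choose $r<r_1$ so small that $(|\omega|+c_1)r^2\leqslant\delta/2$ and that $\|L-L_2\|\leqslant\gamma|\cdot|^2$ on the ball of radius $r$ in $\C^{d+1}$. For $|\zeta|\leqslant r/|z|$ we then have $\|\zeta^{-2}L(\zeta z)-L_2(z)\|\leqslant\gamma|z|^2$. By Lemma~\ref{expl}, the left-hand side of \eqref{gen} is bounded by $Cw(z)$ on this disc. Cauchy's inequalities give, for all $z$,
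\begin{equation}\label{cau}
\|F_j(z)\|\leqslant C(|z|/r)^jw(z),\qquad j\geqslant0 .
\end{equation}

Let $|z|\leqslant r/2$. Then $e^{-\delta T/2}\leqslant w(z)$, and \eqref{UF}, \eqref{cau} give
\[
\Bigl\|U-\sum_{j<N}F_j\Bigr\|\leqslant\|U-F\|+\sum_{j\geqslant N}\|F_j\|\leqslant C\bigl(e^{-\delta T/2}+(|z|/r)^N\bigr)w(z).
\]
Let $|z|\geqslant r/2$. Then $(|z|/r)^j\leqslant2^{-j}(2|z|/r)^N$ for $j<N$, so
\[
w(z)+\sum_{j<N}\|F_j\|\leqslant C(2|z|/r)^Nw(z).
\]
Finally, the inequality $e^{-y}\leqslant(N/2y)^{N/2}$, $y>0$, shows that
\begin{equation}\label{elem}
e^{-\delta T/2}+|z|^Ne^{-c_1T|z|^2/2}\leqslant(CN/T)^{N/2}.
\end{equation}
We arrive at the main result of the chapter.

\begin{theorem}\label{abs}
Under Conditions~\ref{condA} and \ref{condB}, for $N\geqslant1$ and $T>0$ we have
\begin{align}
\Bigl\|U(z;t,t')-\sum_{j<N}F_j(z)\Bigr\|&\leqslant(CN/T)^{N/2}w_*(z),\qquad|z|\leqslant r/2,\label{absa}\\
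w(z)+\sum_{j<N}\|F_j(z)\|&\leqslant(CN/T)^{N/2}w_*(z),\qquad|z|\geqslant r/2.\label{absb}
\end{align}
\end{theorem}

\subsection{The endpoint $\omega=\omega_0$}
Assume in addition that
\begin{equation}\label{M0}
\|e^{-\sigma L_2(\bxi,1)}\|\leqslant M_0e^{-\omega_0\sigma},\qquad\bxi\in\R^d,\quad\sigma\geqslant0 .
\end{equation}
This holds if $n=1$, and also if $G_\fN L_2(\bxi,1)$ is self-adjoint for all real $\bxi$. Denote
\[
\mathcal E_N=\e^N\bigl(\sqrt{N/\sigma}+\sigma/N\bigr)^N.
\]

\begin{proposition}\label{absend}
Let \eqref{M0} hold and let $R>0$. If $z$ is real, $|z|\leqslant R\e\leqslant r/2$, and $|\omega_0|\e^2\leqslant\delta/2$, then
\[
\Bigl\|U(z;t,t')-\sum_{j<N}F_j(z)\Bigr\|\leqslant C^N\mathcal E_Ne^{-(\omega_0-C\e)\sigma},
\]
where $C$ depends also on $R$ and $M_0$.
\end{proposition}

\begin{proof}
By \eqref{UF} and \eqref{elem}, $\|U-F\|\leqslant Ce^{-\omega_0\sigma-\delta T/2}\leqslant C^N\mathcal E_Ne^{-\omega_0\sigma}$. Put
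\[
\rho=\min\bigl\{r/(R\e),\ \max\{2,N/(\e\sigma)\}\bigr\}\geqslant2.
\]
For $|\zeta|\leqslant\rho$ we have $\|\zeta^{-2}L(\zeta z)-L_2(z)\|\leqslant C\rho\e^3$. By \eqref{M0} and Duhamel's formula, the left-hand side of \eqref{gen} is at most $Ce^{-\omega_0\sigma+C\rho\e\sigma}$ on this disc. Hence
\[
\sum_{j\geqslant N}\|F_j\|\leqslant C\rho^{-N}e^{-\omega_0\sigma+C\rho\e\sigma}.
\]
Now use $\rho\e\sigma\leqslant2\e\sigma+N$ and $\rho^{-1}\leqslant C\e\max\{1,\sigma/N\}\leqslant C\mathcal E_N^{1/N}$.
\end{proof}

\section*{Chapter 2. Periodic differential operators in $L_2(\R^d;\C^n)$}

\section{The class of operators. Direct integral decomposition}\label{sDO}

\subsection{The coefficients}\label{ssCoef}
Let $\Omega$ be the half-open cell of $\Gamma$. Let $\widetilde\Gamma$ be the dual lattice, $\tO$ its first Brillouin zone, and $r_0$ the radius of the ball inscribed in $\tO$. Then $|\Omega||\tO|=(2\pi)^d$, and
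\begin{equation}\label{brill}
|\bk+\bb|\geqslant\max\{|\bk|,r_0\},\qquad\bk\in\clos\tO,\quad0\ne\bb\in\widetilde\Gamma .
\end{equation}

All coefficients are measurable, $\Gamma$-periodic in $\bx$, and $1$-periodic in $t$. We assume the following, uniformly in $t$.
\begin{itemize}
\item The $(n\times n)$-matrix $G(\bx)$ is Hermitian, bounded, and uniformly positive definite.
\item $b(\bD)=\sum b_lD_l$, where the $b_l$ are constant $(m\times n)$-matrices and $b(\bxi)^*b(\bxi)\geqslant\alpha_0|\bxi|^2\mathbf 1_n$ for $\bxi\in\R^d$, with $\alpha_0>0$.
\item The $(m\times m)$-matrix $g(\bx,t)$ is bounded, and $g+g^*\geqslant2\nu\mathbf 1_m$ with $\nu>0$.
\item The $(n\times n)$-matrices $a_j(\bx,t)$, $\widetilde a_j(\bx,t)$ and the matrix-valued measure $\mu_t$ (formally, $d\mu_t=\mathcal Q\,d\bx$) satisfy, for smooth $u$ and $v$,
\[
\|a_j^*u\|_{L_2(\Omega)}+\|\widetilde a_ju\|_{L_2(\Omega)}\leqslant C\|u\|_{H^1(\Omega)},\quad
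\Bigl|\int_\Omega\langle d\mu_t\,u,v\rangle\Bigr|\leqslant C\|u\|_{H^1(\Omega)}\|v\|_{H^1(\Omega)}.
\]
The last integral is measurable in $t$.
\end{itemize}
The operators of \cite{M2} satisfy these assumptions with $\widetilde a_j=a_j^*$; the shift $\lambda I$ used there is included in $\mathcal Q$.

Let $\cB(\e,t)$ be the operator generated on $H^1(\R^d;\C^n)$ by the form
\[
(gb(\bD)u,b(\bD)v)+\e\sum_j\bigl((D_ju,a_j^*v)+(\widetilde a_ju,D_jv)\bigr)+\e^2\int_{\R^d}\langle d\mu_t\,u,v\rangle .
\]

\subsection{The fibres}
Let $\fH=L_2(\Omega;\C^n)$ with the measure $|\Omega|^{-1}d\bx$. Let $\fV$ be the periodic Sobolev space $\widetilde H^1(\Omega;\C^n)$, and let $\fN=\C^n$ be the constants. Then $Pu=\overline u$ and $G_\fN=\overline G$. For $z=(\bp,\e)\in\C^{d+1}$, $\bp=\bk+i\bet$, put
\begin{equation}\label{form}
\begin{split}
(B(z,t)u,v)&=(gb(\bD+\bp)u,b(\bD+\bp^*)v)+\e^2|\Omega|^{-1}\int_\Omega\langle d\mu_t\,u,v\rangle\\
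&\quad+\e\sum_j\bigl(((D_j+p_j)u,a_j^*v)+(\widetilde a_ju,(D_j+p_j^*)v)\bigr).
\end{split}
\end{equation}

Let $\bk\in\clos\tO$, $|\e|\leqslant1$, $X=\|(\bD+\bk)u\|$, and $Y=\|u\|$. Then $\|u\|_\fV\leqslant C(X+Y)$. By Fourier series, $X\geqslant|\bk|Y$ and $\re(gb(\bD+\bk)u,b(\bD+\bk)u)\geqslant\nu\alpha_0X^2$. The other terms of $(Bu,u)$ are bounded by
\[
C\bigl(|\bet|XY+|\bet|^2Y^2+|\e|(X+|\bet|Y)(X+Y)+|\e|^2(X+Y)^2\bigr).
\]
Hence there is $\e_1\in(0,1]$ such that
\begin{equation}\label{gard}
\re(B(z,t)u,u)\geqslant c\|(\bD+\bk)u\|^2-C(|\bet|^2+|\e|^2)\|u\|^2,\qquad|\e|\leqslant\e_1 .
\end{equation}
So $U(z;t,t')$ is defined for such $z$, and the energy identity gives
\begin{equation}\label{rough}
\|U(z;t,t')\|\leqslant Ce^{-c_2T|\bk|^2+C_2T(|\bet|^2+|\e|^2)},\qquad\bk\in\clos\tO .
\end{equation}

Since $B(\bp+\bb,\e)=e^{-i\bb\cdot\bx}B(\bp,\e)e^{i\bb\cdot\bx}$ for $\bb\in\widetilde\Gamma$, the operator $U$ is defined for all $\bp\in\C^d$. It is entire in $\bp$, because problem \eqref{fibeq} is well posed and polynomial in $\bp$. For an operator function $S(\bp)$ in $\fH$, denote
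\[
\widehat S(\bp)=e^{i\bp\cdot\bx}S(\bp)e^{-i\bp\cdot\bx}.
\]
Then $\widehat U(\bp)$ is $\widetilde\Gamma$-periodic.

The Gelfand transformation $u\mapsto\sum_{\ba\in\Gamma}e^{-i\bk\cdot(\bx+\ba)}u(\bx+\ba)$ is unitary up to a constant factor. It takes the form of $\cB(\e,t)$ to the integral of the forms \eqref{form} over real $\bp=\bk\in\tO$ (see \cite[\S5]{M2}; symmetry of the forms plays no role). By \eqref{gard}, the problem $G\partial_tu+\cB(\e,t)u=0$, $Gu(t')=\phi$ is well posed for $0<\e\leqslant\e_1$. Its solution operator $\cU(\e;t,t')$ is the direct integral of the operators $U(\bk,\e;t,t')$.

\subsection{Incorporation into the abstract scheme}
The three identities in Condition~\ref{condA} hold because $\bD$ annihilates constants. The inequality there follows from the Poincar\'e inequality.

To check Condition~\ref{condB}, let $z=(\bk,0)$, $v\in\C^n$, and $u=\Phi_1v$. Then $G\partial_tu+B_0u+B_1v=0$, so $\re\int_0^1(B_0u+B_1v,u)\,dt=0$. Adding this to the formula for $L_2$ in \eqref{rec}, we get
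\begin{equation}\label{germ}
\re(\overline GL_2(\bk,0)v,v)=\re\int_0^1\bigl(g(b(\bD)u+b(\bk)v),\,b(\bD)u+b(\bk)v\bigr)\,dt .
\end{equation}
Since $b(\bD)u$ has zero mean, this is at least $\nu|b(\bk)v|^2\geqslant\nu\alpha_0|\bk|^2|v|^2$.

Thus Chapter~1 applies. We may assume that $c_1\leqslant c_2/2$, $C_1\geqslant c_2+C_2$, and $r\leqslant\min\{r_0,\e_1\}$. Choose $\e_0\in(0,\e_1]$ with $(c_2+C_2+|\omega|)\e_0^2\leqslant c_2r^2/8$. Then \eqref{rough} implies that
\begin{equation}\label{Uw}
\|U(z;t,t')\|\leqslant Cw(z),\qquad\bk\in\clos\tO,\quad|z|\geqslant r/2,\quad0<\e\leqslant\e_0 .
\end{equation}

\section{Approximation for the operator $\cU(\e;t,t')$}\label{sWhole}

Throughout this section $T=t-t'\geqslant1$, $\sigma=\e^2T$, and $0<\e\leqslant\e_0$.

\subsection{The symbol of the remainder}
The operators $\Phi_j$ and $\Theta_j$ are given by matrix functions that are polynomial in $z$ and periodic and locally square integrable in $\bx$:
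\[
\Phi_j(z,t)v=\Phi_j(z;\cdot,t)v,\qquad\Theta_j(z,t)\phi=\overline{\Theta_j(z;\cdot,t)\phi}.
\]
So $F_j(z)$ has a periodic kernel $F_j(z;\bx,\bx')$ with respect to $|\Omega|^{-1}d\bx'$. Let $\cF_j$ be the integral operator on $\R^d$ with kernel
\[
(2\pi)^{-d}\int_{\R^d}e^{i\bk\cdot(\bx-\bx')}F_j(\bk,\e;\bx,\bx')\,d\bk,
\]
and put $\cR_N=\cU(\e;t,t')-\sum_{j<N}\cF_j$.

These operators commute with shifts by $\Gamma$. For such an operator $\mathcal S$ and $\ba\in\Gamma$, define the block $\mathcal S[\ba]\colon\fH\to\fH$ by $\mathcal S[\ba]\phi=(\mathcal S\phi)(\cdot+\ba)|_\Omega$, where $\phi$ is extended by zero outside $\Omega$. The direct integral decomposition and the definition of $\cF_j$ give
\[
\cU[\ba]=|\tO|^{-1}\int_{\tO}e^{i\bk\cdot\ba}\widehat U(\bk)\,d\bk,\qquad
\cF_j[\ba]=|\tO|^{-1}\int_{\R^d}e^{i\bk\cdot\ba}\widehat F_j(\bk)\,d\bk .
\]
Therefore the blocks $\cR_N[\ba]$ are the Fourier coefficients of the function
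\begin{equation}\label{symb}
R_N(\bp)=\widehat U(\bp)-\sum_{\bb\in\widetilde\Gamma}\sum_{j<N}\widehat F_j(\bp+\bb).
\end{equation}
By \eqref{cau}, the series converges locally uniformly, so $R_N$ is entire and $\widetilde\Gamma$-periodic. Parseval's identity and a shift of the contour yield
\begin{equation}\label{pars}
\|\cR_N\|_{L_2\to L_2}=\max_{\bk\in\clos\tO}\|R_N(\bk)\|,\qquad
\cR_N[\ba]=\frac{e^{-\bet\cdot\ba}}{|\tO|}\int_{\tO}e^{i\bk\cdot\ba}R_N(\bk+i\bet)\,d\bk
\end{equation}
for any $\bet\in\R^d$.

\subsection{Estimates in $L_2$}\label{ssL2}
Let $\bk\in\clos\tO$. We estimate the terms of \eqref{symb} with $\bb\ne0$ by \eqref{absb}. The term with $\bb=0$ is taken together with $\widehat U$. For it we use \eqref{absa} if $|z|\leqslant r/2$, and \eqref{absb}, \eqref{Uw} otherwise. The conjugation by $e^{i(\bp+\bb)\cdot\bx}$ costs a factor $e^{C|\bet|}\leqslant Ce^{T|\bet|^2}$. By \eqref{brill},
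\[
\sum_{\bb}e^{-c_1T|\bk+\bb|^2/2}\leqslant Ce^{-c_1T|\bk|^2/4}.
\]
As a result,
\begin{equation}\label{key}
\|R_N(\bk+i\bet)\|\leqslant(CN/T)^{N/2}e^{-\omega\sigma-c_1T|\bk|^2/4+C_3T|\bet|^2}.
\end{equation}
We insert this into the first formula of \eqref{pars} with $\bet=0$, and into the second with $\bet=\ba/(2C_3T)$. This gives \eqref{w1} and \eqref{w2} below.

Now assume \eqref{M0}. Take $\omega=\omega_0-1$ and $R=2c_1^{-1/2}$, and decrease $\e_0$ so that $R\e_0\leqslant r/2$ and $|\omega_0|\e_0^2\leqslant\delta/2$. For real $z$ with $|z|\geqslant R\e$ we have $w_*(z)\leqslant e^{-\omega_0\sigma-c_1T|z|^2/4}$. Also $(N/T)^{N/2}\leqslant\mathcal E_N$. So the terms of \eqref{symb} with such arguments contribute at most $C^N\mathcal E_Ne^{-\omega_0\sigma}$. The only other possible term is the one with $\bb=0$ and $|z|<R\e$, and Proposition~\ref{absend} covers it.

\begin{theorem}\label{whole}
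For $\omega<\omega_0$, $N\geqslant1$, and $\ba\in\Gamma$ we have
\begin{align}
\|\cR_N\|_{L_2\to L_2}&\leqslant(CN/T)^{N/2}e^{-\omega\sigma},\label{w1}\\
\|\cR_N[\ba]\|&\leqslant(CN/T)^{N/2}\,T^{-d/2}e^{-\omega\sigma-c|\ba|^2/T}.\label{w2}
\end{align}
Under \eqref{M0}, we also have $\|\cR_N\|_{L_2\to L_2}\leqslant C^N\mathcal E_Ne^{-(\omega_0-C\e)\sigma}$.
\end{theorem}

\begin{remark}\label{nolow}
If there are no lower order terms, then $\omega_0=0$, and $U$, $F_j$, $\cR_N$ do not depend on $\e$. Take $\omega=-1$ and let $\e\to0$ with $T$ fixed. Then \eqref{w1} and \eqref{w2} hold with $\omega=0$ and without restriction on $\e$. In the same way, Theorem~\ref{abs} holds with $\e=0$.
\end{remark}

\subsection{Stronger norms}\label{ssStrong}
Let $\fX$ be one of the spaces $H^1(\Omega)$, $L_\infty(\Omega)$, $W^1_\infty(\Omega)$, and let $\fY$ be $L_2(\Omega)$ or $L_1(\Omega)$.

\begin{proposition}\label{strong}
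Suppose that, for $\bk\in\clos\tO$, $\bet\in\R^d$, complex $|\e|\leqslant\e_1$, and all $t$,
\begin{equation}\label{smooth}
\|U(z;t+\tfrac13,t)\|_{\fH\to\fX}+\|U(z;t+\tfrac13,t)\|_{\fY\to\fH}\leqslant Ce^{C|\bet|^2}.
\end{equation}
Then \eqref{w2} holds in the $(\fY\to\fX)$-norm, and so does its version in Remark~\ref{nolow}.
\end{proposition}

\begin{proof}
We omit $z$. By \eqref{cell} and \eqref{theta},
\[
\Phi(t)=U(t,t-\tfrac13)G\Phi(t-\tfrac13)e^{L/3},\qquad
\Theta(t')=e^{L/3}\Theta(t'+\tfrac13)GU(t'+\tfrac13,t').
\]
So $\Phi\colon\fN\to\fX$ and $\Theta\colon\fY\to\fN$ are uniformly bounded for $|z|\leqslant r$. The $(\fY\to\fX)$-norm can be computed by testing on smooth functions. Hence Cauchy's inequalities give \eqref{cau} in this norm.

For $S=U$ and for $S=F$ we have
\[
S(t,t')=U(t,t-\tfrac13)\,G\,S(t-\tfrac13,t'+\tfrac13)\,G\,U(t'+\tfrac13,t').
\]
Since $T\geqslant1$, this gives \eqref{UF} and \eqref{rough} in the new norm, with larger $C$ and $C_2$. Theorem~\ref{abs} and \eqref{Uw} were deduced from these three estimates alone.

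Finally, multiplication by $e^{i(\bp+\bb)\cdot\bx}$ in $\fX$ costs $C(1+|\bk+\bb|)e^{C|\bet|}$. The polynomial factor is absorbed in the summation over $\bb$. Thus \eqref{key} holds in the new norm, and \eqref{w2} follows as before.
\end{proof}

We verify \eqref{smooth} in three cases.

\emph{Case A: the coefficients do not depend on $t$.} Take $\fX=H^1$ and $\fY=L_2$. By \eqref{gard}, the form of $B(z)+C(1+|\bet|^2)G$ is bounded and coercive with respect to the norm $\|u\|_\fV+|\bet|\|u\|$, uniformly in $z$. It is therefore uniformly sectorial. Its analytic semigroup at time $1/3$ maps $\fH$ to $\fV$ with uniformly bounded norm, and \eqref{smooth} follows.

\emph{Case B: $G=\mathbf 1_n$, there are no lower order terms, and solutions are locally bounded.} The last assumption means the following. Let $Q_\rho=\{|\bx-\bx_0|<\rho\}\times(t_0-\rho^2,t_0)$. Weak solutions of the system in $Q_{1/2}$, and of the time-reversed adjoint system, satisfy
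\begin{equation}\label{loc}
\sup_{Q_{1/4}}|u|\leqslant C\|u\|_{L_2(Q_{1/2})}.
\end{equation}
If $u$ solves \eqref{fibeq}, then $e^{i\bp\cdot\bx}u$ solves the system in $\R^d$. So \eqref{loc} and \eqref{rough} give \eqref{smooth} for $\fX=L_\infty$. The bound for $\fY=L_1$ follows by duality.

\emph{Case C: Case B holds, and \eqref{loc} is also true with $|\nabla u|$ on the left.} The same argument gives \eqref{smooth} for $\fX=W^1_\infty$ and $\fY=L_1$.

For real strongly elliptic operators $-\operatorname{div}A(\bx,t)\nabla$, Case~B occurs if $n=1$ or $A\in\mathrm{VMO}_x$, and Case~C occurs if $A$ is H\"older continuous; see \cite[\S2]{GS}.

\section*{Chapter 3. Homogenization problem for parabolic systems}

\section{Homogenization of the operator $\cU_\e(s,s')$}\label{sMain}

\subsection{The effective operator and the correctors}
Let $(T_\e u)(\bx)=\e^{d/2}u(\e\bx)$. The precise definition of \eqref{Beps} is $\cB_\e(s)=\e^{-2}T_\e^*\cB(\e,s/\e^2)T_\e$. Thus
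\[
\cU_\e(s,s')=T_\e^*\,\cU(\e;s/\e^2,s'/\e^2)\,T_\e,\qquad T=\sigma/\e^2 .
\]
The \emph{effective operator} is the constant coefficient DO $\cB^0=\overline GL_2(\bD,1)$. The \emph{corrector} $\cK_{j,\e}(s,s')$ is the integral operator with kernel
\begin{equation}\label{Kj}
\frac1{(2\pi)^d}\sum_{j_1+j_2+j_3=j}\ \int_{\R^d}e^{i\bxi\cdot(\bx-\bx')}\,
\Phi_{j_1}\Bigl(\bxi,1;\frac{\bx}\e,\frac s{\e^2}\Bigr)E_{j_2}(\bxi,1;\sigma)\,
\Theta_{j_3}\Bigl(\bxi,1;\frac{\bx'}\e,\frac{s'}{\e^2}\Bigr)d\bxi .
\end{equation}
It depends on $\e$ only through the arguments of the periodic factors, and it contains no smoothing operator. The term $\cK_0=e^{-\sigma L_2(\bD,1)}\overline G^{\,-1}$ is the solution operator of the problem
\[
\overline G\partial_su_0=-\cB^0u_0,\qquad\overline Gu_0|_{s=s'}=\phi.
\]

\subsection{Main results}
The substitution $\bk=\e\bxi$ and the homogeneity of $\Phi_j$, $E_j$, $\Theta_j$ give $\e^j\cK_{j,\e}=T_\e^*\cF_jT_\e$. Hence $\cR_{N,\e}=T_\e^*\cR_NT_\e$, and Theorem~\ref{whole} takes the following form. We write $\mathbf 1_{\ba}$ for the indicator of the cell $\e(\Omega+\ba)$.

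\begin{theorem}\label{main}
Let the assumptions of Subsection~\ref{ssCoef} hold, and let $\omega<\omega_0$. There are $\e_0,c,C>0$, depending only on the constants in those assumptions, on $\Gamma$, and on $\omega_0-\omega$, such that the following holds for $0<\e\leqslant\e_0$, $\sigma\geqslant\e^2$, and $N\geqslant1$.

\noindent$1^\circ$. We have
\begin{equation}\label{m1}
\Bigl\|\cU_\e(s,s')-\sum_{j<N}\e^j\cK_{j,\e}(s,s')\Bigr\|_{L_2(\R^d)\to L_2(\R^d)}\leqslant\Bigl(\frac{CN\e^2}\sigma\Bigr)^{N/2}e^{-\omega\sigma}.
\end{equation}

\noindent$2^\circ$. For $\ba,\ba'\in\Gamma$,
\[
\|\mathbf 1_{\ba}\cR_{N,\e}\mathbf 1_{\ba'}\|_{L_2\to L_2}\leqslant\Bigl(\frac{CN\e^2}\sigma\Bigr)^{N/2}\Bigl(\frac{\e^2}\sigma\Bigr)^{d/2}e^{-\omega\sigma-c|\e\ba-\e\ba'|^2/\sigma}.
\]

\noindent$3^\circ$. If \eqref{M0} holds, then \eqref{newend} holds, with constants depending on $M_0$ instead of $\omega_0-\omega$.

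If there are no lower order terms, then $1^\circ$ and $2^\circ$ hold with $\omega=0$ for all $\e>0$.
\end{theorem}

Take $N=\max\{1,\lfloor\sigma/(eC\e^2)\rfloor\}$, with $C$ from \eqref{m1}. If the integer part is nonzero, then $CN\e^2/\sigma\leqslant1/e$; otherwise $\sigma/\e^2$ is bounded. In both cases the solution of \eqref{cauchy} satisfies
\begin{equation}\label{expacc}
\Bigl\|u_\e(\cdot,s)-\sum_{j<N}\e^j\cK_{j,\e}\phi\Bigr\|_{L_2(\R^d)}\leqslant C'e^{-c\sigma/\e^2-\omega\sigma}\|\phi\|_{L_2(\R^d)}.
\end{equation}

Next we use Proposition~\ref{strong}. In Case~A, both $\cU\phi$ and $\cF_j\phi$ lie in $H^1_{\rm loc}$ for compactly supported $\phi$. We sum the block estimates by Young's inequality, using $\sum_{\ba}T^{-d/2}e^{-c|\ba|^2/T}\leqslant C$. In Cases~B and~C, the $(L_1\to L_\infty)$-norm of a block is a constant times the essential supremum of its kernel. After scaling we obtain the following.

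\begin{theorem}
Let $\omega$, $\e$, $\sigma$, and $N$ be as in Theorem~\ref{main}. In Case~A,
\[
\|\bD\cR_{N,\e}\|_{L_2\to L_2}\leqslant\e^{-1}(CN\e^2/\sigma)^{N/2}e^{-\omega\sigma}.
\]
In Case~B, the kernel of the remainder satisfies
\[
|\cR_{N,\e}(\bx,\bx')|\leqslant(CN\e^2/\sigma)^{N/2}\sigma^{-d/2}e^{-c|\bx-\bx'|^2/\sigma}\qquad\text{for a.e. }\bx,\bx'.
\]
In Case~C, the same bound holds for $\e|\nabla_{\bx}\cR_{N,\e}(\bx,\bx')|$. In Cases~B and~C the constants depend also on the constant in \eqref{loc}.
\end{theorem}

For $N=1$, the kernel bound is that of \cite[Theorem~1.1]{GS}. For $N=2$, the gradient bound has the order $\e\sigma^{-(d+2)/2}$ of \cite[Theorem~1.2]{GS}, without the logarithmic factor that appears there.

\subsection{The self-adjoint case}\label{ssComp}
Suppose that $\cB_\e$ is self-adjoint and independent of time. Then $\Phi$ is independent of $t$, and $\Psi=\Phi^*$ for real $z$. By \eqref{rec}, $B_0\Phi_1=-B_1\iota$ and $PG\Phi_1=0$. Hence $PB_1=-\Phi_1^*B_0$ and $\Phi_1^*G\iota=0$. Using \eqref{rec} again, we find
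\begin{equation}\label{L3}
\overline GL_2=PB_2\iota-\Phi_1^*B_0\Phi_1,\qquad
\overline GL_3=\Phi_1^*B_1\Phi_1+\Phi_1^*B_2\iota+PB_2\Phi_1 .
\end{equation}
In particular, $\overline GL_2$ is self-adjoint, so \eqref{M0} holds. Also $\Theta_1=\overline G^{\,-1}\Phi_1^*$, because $J=\overline G+O(|z|^2)$.

In the notation of \cite[\S\S3, 7]{M2}, we have $\Phi_1=\Lambda_Gb(\bk)+\e\widetilde\Lambda_G$, and the two matrices in \eqref{L3} are $\widehat L(\bk,\e)$ and $\widehat N_G(\bk,\e)$. Thus $\cK_0$ and $\cK_{1,\e}$ are the principal term and the corrector $\cK^0_\e$ of \cite{M2}.

\begin{remark}
Under the assumptions of \cite{M2} we have $\omega_0\geqslant\check c_*$ and $\|\cU_\e\|\leqslant Ce^{-\check c_*\sigma}$ for $0<\e\leqslant1$. For $j\geqslant1$, restrict the integration in \eqref{Kj} to $\tO/\e$; this is the smoothing used there. With these correctors, for any $\omega<\check c_*$,
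\[
\|\cR_{N,\e}\|_{L_2\to L_2}\leqslant\Bigl(\frac{CN\e^2}{\sigma+\e^2}\Bigr)^{N/2}e^{-\omega\sigma}\qquad\text{for all }\sigma\geqslant0,\ 0<\e\leqslant1 .
\]
Indeed, for $\sigma\geqslant\e^2$ and $\e\leqslant\e_0$, the smoothing only deletes terms of \eqref{symb} with $\bb\ne0$, and these were estimated separately. In the other cases fix $\omega'\in(\omega,\check c_*)$. By \eqref{cau}, the $j$th term has norm at most $C^{j+1}e^{-\omega'\sigma}$. Moreover, $e^{-(\omega'-\omega)\sigma}\leqslant(CN\e^2/(\sigma+\e^2))^{N/2}$ if $\sigma\leqslant\e^2$ or $\e\geqslant\e_0$. The case $N=2$, $\omega=\check c_*/2$ is the smoothed estimate of \cite[Theorem~10.2]{M2}.
\end{remark}

\section{Examples: sharpness of the estimates}\label{sEx}

In this section the constants depend on the operator under consideration. In both examples $G$ is scalar. Adding $\lambda G^\e$ to $\cB_\e$ multiplies $\cU_\e$ and all correctors by $e^{-\lambda\sigma}$, so the examples can be made positive definite.

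\subsection{The scalar elliptic operator}
Let $n=1$ and $\cB_\e=-\operatorname{div}g^\e\nabla$, where $g(\bx)$ is real and symmetric. We omit the variable $\e$ from $z$. For $\bth\in\R^d$, let $\chi_{\bth}$ be the real periodic solution of
\[
\operatorname{div}g(\bth+\nabla\chi_{\bth})=0,\qquad\overline{G\chi_{\bth}}=0,
\]
and put $h_{\bth}=\langle g(\bth+\nabla\chi_{\bth}),\bth+\nabla\chi_{\bth}\rangle$. Then $\Phi_1(\bth)=i\chi_{\bth}$, and $L_2(\bth)=\overline{h_{\bth}}/\overline G$ by \eqref{germ}. We assume that
\begin{equation}\label{nonexc}
h_{\bth}/G\ \text{ is not a.e.\ constant for some }\bth.
\end{equation}
If $d=1$ and $G=1$, then $h_{\bth}$ is a constant multiple of $1/g$. In that case both \eqref{nonexc} and the condition $\chi_{\bth}\not\equiv0$ say that $g$ is not constant.

\begin{theorem}\label{lower}
Under \eqref{nonexc} there are $c_0,c,C>0$ such that
\begin{equation}\label{two}
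(cN\e^2/\sigma)^{N/2}\leqslant\|\cR_{N,\e}\|_{L_2\to L_2}\leqslant(CN\e^2/\sigma)^{N/2}
\end{equation}
for all even $N$ with $2\leqslant N\leqslant c_0\sigma/\e^2$. If $\chi_{\bth}\not\equiv0$ for some $\bth$, then \eqref{two} holds for all $N$ with $1\leqslant N\leqslant c_0\sigma/\e^2$.
\end{theorem}

The left-hand side of \eqref{two} is never smaller than $e^{-c\sigma/(2e\e^2)}$. So no $N$ covered by the theorem improves \eqref{expacc} beyond the constant in the exponent.

\begin{proof}
The upper bound is in Theorem~\ref{main}, so we prove the lower one. Recall that $T=\sigma/\e^2$.

\emph{Step 1. The fourth order coefficient.} For small real $\bk$, the number $L(\bk)$ is an eigenvalue of $B(\bk)u=\ell Gu$. By \eqref{gap} and the min-max principle, it is the lowest one. It is therefore real and, by complex conjugation, even in $\bk$.

For a smooth real periodic $\psi$, take the trial function $u=e^{i\kappa\chi_{\bth}}(1+\kappa^2\psi)$. Since $g$ is real and symmetric,
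\[
(B(\kappa\bth)u,u)=\kappa^2\,\overline{h_{\bth}(1+\kappa^2\psi)^2}+\kappa^4\,\overline{\langle g\nabla\psi,\nabla\psi\rangle}.
\]
The Rayleigh principle now gives
\[
\overline GL_4(\bth)\leqslant2\,\overline{(h_{\bth}-L_2(\bth)G)\psi}+\overline{\langle g\nabla\psi,\nabla\psi\rangle}.
\]
For $\bth$ as in \eqref{nonexc}, a suitable small $\psi$ makes the right-hand side negative. (The inequality $L_4\leqslant0$ is known; see \cite{COV}.) Fix a unit vector $\bth$ with $\beta:=-L_4(\bth)>0$. When $N$ is odd we also require $\chi_{\bth}\not\equiv0$; this is possible because $\chi_{\bth}$ is linear in $\bth$. We have
\[
L(\kappa\bth)=\kappa^2\bigl(L_2(\bth)-\varphi(\kappa^2)\bigr),\qquad\varphi(\tau)=\beta\tau+O(\tau^2).
\]

\emph{Step 2. Reduction to a scalar series.} Write $N=2l_0+q$ with $q\in\{0,1\}$, and put $\psi_0=1$, $\psi_1=i\chi_{\bth}$. Applied to the function $G\in\fH$, the operator $\Phi(\kappa\bth)\Theta(\kappa\bth)$ gives $1+i\kappa\chi_{\bth}+O(\kappa^2)$. Hence the part of $\re(\Phi\Theta G,\psi_q)$ that has parity $q$ in $\kappa$ is $\kappa^q\varrho(\kappa^2)$, where $\varrho$ is real analytic and $\varrho(0)>0$. Put $y=T\kappa^2$ and
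\[
f(\tau)=\varrho(\tau)e^{y\varphi(\tau)}=\sum_{l\geqslant0}f_l\tau^l .
\]
By \eqref{gen}, $\re(F_{2l+q}(\kappa\bth)G,\psi_q)=e^{-L_2(\bth)y}f_l\kappa^{2l+q}$. Since $F_j(-\bk)=(-1)^jF_j(\bk)$, it follows that, for small $\kappa>0$,
\begin{equation}\label{red}
\max_\pm\Bigl\|\sum_{j\geqslant N}F_j(\pm\kappa\bth)\Bigr\|\geqslant c\,e^{-L_2(\bth)y}\sum_{l\geqslant l_0}f_l\kappa^{2l+q}.
\end{equation}

\emph{Step 3. Positivity of the coefficients.} We have $f'=f\sum_{j\geqslant0}\beta_j\tau^j$, where the series equals $y\varphi'+\varrho'/\varrho$. For $y\geqslant y_0$, with $y_0$ large, $\beta_0\geqslant3\beta y/4$ and $|\beta_j|\leqslant yC_4^j$ for $j\geqslant1$. We claim that, for a small constant $c_3$,
\begin{equation}\label{pos}
f_{l+1}\geqslant\frac{\beta y}{2(l+1)}f_l>0,\qquad0\leqslant l\leqslant c_3y .
\end{equation}
Note that $f_0=\varrho(0)>0$. If \eqref{pos} holds for the indices below $l$, then $0<f_{l-j}\leqslant(2c_3/\beta)^jf_l$ for $0\leqslant j\leqslant l$. Therefore
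\[
(l+1)f_{l+1}=\sum_{j=0}^l\beta_jf_{l-j}\geqslant yf_l\Bigl(\frac{3\beta}4-\sum_{j\geqslant1}\Bigl(\frac{2C_4c_3}\beta\Bigr)^j\Bigr)\geqslant\frac{\beta y}2f_l ,
\]
provided that $c_3$ is small. This proves \eqref{pos}.

Now take $y=AN$, where $A=\max\{y_0,1/c_3,2/\beta\}$; that is, $\kappa^2=AN/T$. By \eqref{pos}, $f_l\geqslant\varrho(0)$ for all $l\leqslant N$. For $l>N$, Cauchy's inequalities give $|f_l|\leqslant Ce^{Cy}C^l\leqslant C_5^{l}$, with $C_5$ independent of $N$. If $N\leqslant c_0T$ and $c_0$ is small, then $\kappa$ is small and
\[
\sum_{l>N}|f_l|\kappa^{2l+q}\leqslant2(C_5\kappa^2)^{N+1}\leqslant\tfrac12\varrho(0)\kappa^N.
\]
So the right-hand side of \eqref{red} is at least $(c_4N/T)^{N/2}$ for some $c_4>0$.

\emph{Step 4. The other terms of the symbol.} At $\bk=\pm\kappa\bth$, formula \eqref{symb} reads
\[
R_N(\bk)=\sum_{j\geqslant N}\widehat F_j(\bk)+(\widehat U-\widehat F)(\bk)-\sum_{\bb\ne0}\sum_{j<N}\widehat F_j(\bk+\bb).
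\]
By \eqref{UF}, \eqref{elem}, \eqref{absb}, and \eqref{brill}, the last two terms have total norm at most $(CN/T)^{N/2}e^{-cT}$. For $1\leqslant N\leqslant c_0T$ and small $c_0$, this is at most $\frac12(c_4N/T)^{N/2}$. The lower bound now follows from \eqref{pars}.
\end{proof}

\begin{remark}
Assumption \eqref{nonexc} cannot be dropped. If it fails, then $h_{\bk}=L_2(\bk)G$ for all $\bk$. So $\chi_{\bk}$ is Lipschitz, and $e^{i\chi_{\bk}}$ is an eigenfunction of the fibre with eigenvalue $L_2(\bk)$. The kernel of $F_j(\bk)$ is then
\[
\overline G^{\,-1}\bigl(i\chi_{\bk}(\bx)-i\chi_{\bk}(\bx')\bigr)^je^{-TL_2(\bk)}/j!\,.
\]
This gives $\|\e^j\cK_{j,\e}\|\leqslant C(C/(jT))^{j/2}$ for $j\geqslant1$ and $T\geqslant1$, so the series of correctors converges. Since $\cR_{N,\e}=\e^N\cK_{N,\e}+\cR_{N+1,\e}$, the lower bound in \eqref{two} fails for large fixed $N$ as $T\to\infty$.
\end{remark}

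\subsection{A Schr\"odinger operator with a singular potential}
Let $d=n=1$, $\Gamma=2\pi\mathbb Z$, $G=g=1$, $a_1=-i\sin x$, $\widetilde a_1=a_1^*$, and $\mathcal Q=\cos x$. Then
\[
\cB_\e=-\partial_x^2+(\e^{-1}+1)\cos(x/\e),\qquad B_1=2kD+\e\cos x,\qquad B_2=k^2+\e^2\cos x .
\]
We have $\Phi_1=-\e\cos x$. By \eqref{L3}, $L_2=k^2-\e^2/2$ and $L_3=-\e^3$. Thus $\omega_0=-1/2$.

\begin{proposition}
For this operator and any $N\geqslant1$, the following holds.

\noindent$1^\circ$. For each small $\e$, we have $\|\cR_{N,\e}\|\geqslant e^{-(\omega_0-\e/2)\sigma}$ for all sufficiently large $\sigma$.

\noindent$2^\circ$. For all sufficiently large $\sigma$, we have $\liminf_{\e\to0}\e^{-N}\|\cR_{N,\e}\|\geqslant\frac12(\sigma/N)^Ne^{-\omega_0\sigma}$.
\end{proposition}

\begin{proof}
The fibre $U(0,\e;t,t')$ has the eigenvalue $e^{-TL(0,\e)}=e^{\sigma(1/2+\e+O(\e^2))}$, which bounds $\|\cU_\e\|$ from below. By \eqref{Fj}, each $F_j(k,\e)$ is a polynomial in $k$ and $T$ times $e^{\sigma/2-Tk^2}$. So for fixed $\e$ the norm of each corrector is at most a polynomial in $\sigma$ times $e^{\sigma/2}$. This proves $1^\circ$.

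Now fix $\sigma$ and evaluate \eqref{symb} at $k=0$. As $\e\to0$, the difference $U-F$ and the terms with $\bb\ne0$ are exponentially small. Hence $\e^{-N}R_N(0)$ tends to the coefficient of $\zeta^N$ in
\[
\Phi(0,\zeta)\,e^{\sigma(1/2+\zeta+O(\zeta^2))}\,\Theta(0,\zeta).
\]
This coefficient is $e^{\sigma/2}$ times a polynomial in $\sigma$ with leading term $\sigma^NP/N!$. Since $N!\leqslant N^N$, statement $2^\circ$ follows from \eqref{pars}.
\end{proof}

By $1^\circ$, estimate \eqref{m1} is false in general for $\omega\geqslant\omega_0$, and the shift $C\e$ in \eqref{newend} is necessary. By $2^\circ$ and Theorem~\ref{lower}, neither summand in $\sqrt{N/\sigma}+\sigma/N$ can be omitted from \eqref{newend}.

\end{document}
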